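\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spn}{span}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[A short proof of duality over ultrametric spaces]
{A short proof of the duality theorem for Lipschitz-free spaces over
ultrametric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of a theorem of Abrahamsen, Lima, and Ostrak:
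  a complete separable ultrametric space is spherically complete if
  and only if its Lipschitz-free space is a dual, if and only if that
  space is $1$-complemented in its bidual. The proof uses only
  indicator functions of balls and textbook functional analysis.
  We also show by an example that separability cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. The real Lipschitz
functions on $M$ that vanish at $0$, normed by the least Lipschitz
constant, form a Banach space $\Lip_0(M)$. Sending $x\in M$ to the
evaluation functional $\delta_x$ defines an isometry
$\delta\colon M\to\Lip_0(M)^*$. The \emph{Lipschitz-free space} is
\[
  \F(M)=\overline{\spn}\,\delta(M),
\]
and its dual is $\Lip_0(M)$.

Whether $\F(M)$ is in turn isometric to a dual space is well understood
for proper $M$, where this happens exactly when $M$ is purely
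$1$-unrectifiable \cite[Theorem~3.2]{AGPP}. For bounded separable $M$,
Kalton \cite[Theorem~6.2]{Kalton} gave a sufficient condition in terms
of an auxiliary compact topology; see also \cite[Section~3]{GPPR}.
In the ultrametric setting, Dalet \cite{Dalet} found a predual when $M$
is proper, and C\'uth and Doucha \cite{CD} used retractions onto finite
sets to construct a monotone basis when $M$ is separable.

An ultrametric space is \emph{spherically complete} if the balls of any
decreasing sequence have a common point. Abrahamsen, Lima, and Ostrak
\cite{ALO} discovered that this property decides the question. Our
purpose is to give a simpler proof of their result.

\begin{mainthm*}[\cite{ALO}]
  For a complete separable ultrametric space $M$, these conditions are
  equivalent:
  \begin{enumerate}
  \item\label{main:i} $\F(M)$ is isometric to a dual Banach space;
  \item\label{main:ii} $\F(M)$ is $1$-complemented in $\F(M)^{**}$;
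  \item\label{main:iii} $M$ is spherically complete.
  \end{enumerate}
\end{mainthm*}

\noindent
As in \cite{ALO}, we obtain
\ref{main:i}$\Rightarrow$\ref{main:ii}$\Rightarrow$\ref{main:iii}
without separability.

Section~\ref{sec:non-dual} contains the proof of
\ref{main:ii}$\Rightarrow$\ref{main:iii}. Its first step, projecting a
weak$^*$ cluster point of evaluations, is taken from \cite{ALO}. There
the resulting vector is expanded in a series of molecules, its masses
on annuli are shown to be summable, and two families of test functions
are built from their signs. We instead test it against a combination
of two indicator functions. The section ends with a non-separable
space that satisfies \ref{main:iii} but not \ref{main:ii}.

In Section~\ref{sec:dual} we prove
\ref{main:iii}$\Rightarrow$\ref{main:i}. The argument in \cite{ALO}
analyses pseudo-Cauchy sequences produced by the retractions of
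\cite{CD}, deduces that the functions in a certain space attain their
norms, and applies the Petunin--Plichko theorem \cite{PP}. We reach the
same predual with none of these steps. Our observation is that one
sequence of balls both recovers the metric and generates a compact
topology on $M$, even when $M$ is unbounded. The Riesz representation
theorem then finishes the proof. The idea of a second, compact topology
comes from \cite{Kalton}, and representing functionals by measures on
pairs of points is the classical method of de~Leeuw \cite{deLeeuw};
see also \cite{Weaver}. No result from these works is needed beyond
the facts in our opening paragraph.

\section{Preliminaries}

All Banach spaces are real, and $\N=\{1,2,\dotsc\}$. We write
$\langle\mu,f\rangle$ for the pairing of $\mu\in\F(M)$ with
$f\in\Lip_0(M)$, and $\one_A$ for the indicator function of a set $A$.

We use the Bochner integral in the following standard form (see
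\cite[Chapter~II]{DU}). Let $\nu$ be a finite signed Borel measure on a
compact metrisable space $\Omega$, and let $\gamma$ be a bounded Borel
map from $\Omega$ into a separable Banach space $X$. Then
$\int\gamma\,d\nu$ exists in $X$, and
$x^*(\int\gamma\,d\nu)=\int x^*\circ\gamma\,d\nu$ for all $x^*\in X^*$.

\subsection{Preliminaries on ultrametric spaces.}
The space $M$ is \emph{ultrametric} when
$d(x,y)\le\max\{d(x,z),d(z,y)\}$ for all $x,y,z\in M$. By a
\emph{ball} of radius $r>0$ we mean either an open ball
$B(x,r)=\{y: d(x,y)<r\}$ or a closed ball $B[x,r]=\{y: d(x,y)\le r\}$.
The next lemma is well known and will be used without reference.

\begin{lem}
  Let $B$ be a ball of radius $r$ in an ultrametric space.
  \begin{enumerate}
  \item Every point of $B$ is a centre of $B$. Hence $B$ has diameter
    at most $r$, and of two balls that meet, one contains the other.
  \item If $x\in B$ and $y\notin B$, then $d(x,y)\ge r$. Hence
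    $r\one_B$ is $1$-Lipschitz and $B$ is a closed set.
  \end{enumerate}
\end{lem}

\begin{proof}
  Both $d(x,y)<r$ and $d(x,y)\le r$ are equivalence relations, and the
  balls of radius $r$ are their classes. This gives (i), since
  concentric balls are comparable. For (ii), take $x$ as the centre.
\end{proof}

\section{Non-dual free spaces and nested balls}
\label{sec:non-dual}

We begin with \ref{main:ii}$\Rightarrow$\ref{main:iii}, for which $M$
need not be separable.

\begin{prop}\label{prop:necessity}
  A complete ultrametric space $M$ is spherically complete whenever
  there is a projection $P$ of $\F(M)^{**}$ onto $\F(M)$ with
  $\|P\|\le1$.
\end{prop}

\begin{proof}
  Suppose that $B_1\supset B_2\supset\dotsb$ are balls, of radii $r_n$,
  with empty intersection. After passing to a subsequence, they are
  distinct, they are all open balls or all closed balls, and
  $0\notin B_1$. Consecutive balls have a common centre, so $(r_n)$
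  decreases strictly to a limit $\alpha$. Since $M$ is complete,
  Cantor's intersection theorem forces $\alpha>0$.

  Pick $x_n\in B_n$, let $\Phi\in\F(M)^{**}$ be a weak$^*$ cluster
  point of the bounded sequence $(\delta_{x_n})$, and put $\mu=P\Phi$.
  As $d(x_n,x_l)\le r_n$ for $l\ge n$,
  \[
    \|\delta_{x_n}-\mu\|\le\|\delta_{x_n}-\Phi\|\le r_n .
  \]
  The functions $\one_{B_n}\in\Lip_0(M)$ have norm at most $1/\alpha$
  and tend to $0$ pointwise, hence weak$^*$. Thus
  $b_n:=\langle\mu,\one_{B_n}\rangle\to0$. Fix $k$ with $b_k<1$, and
  for $n>k$ let
  \[
    f_n=\alpha\one_{B_n}+(r_k-\alpha)\one_{B_k}.
  \]
  If exactly one of $x,y$ lies in $B_k$, then
  $|f_n(x)-f_n(y)|\le r_k\le d(x,y)$. Otherwise only the
  $1$-Lipschitz term $\alpha\one_{B_n}$ contributes to
  $f_n(x)-f_n(y)$. So $\|f_n\|\le1$, and
  \[
    r_n\ge\langle\delta_{x_n}-\mu,f_n\rangle
    =\alpha(1-b_n)+(r_k-\alpha)(1-b_k).
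  \]
  Letting $n\to\infty$ gives
  $\alpha\ge\alpha+(r_k-\alpha)(1-b_k)>\alpha$, which is absurd.
\end{proof}

A similar test function shows that the converse fails for
non-separable spaces. This example is not used in the proof of the
Main theorem.

\begin{exmp}
  Let $M=\{0,1\}^{\N}$, and for $x\ne y$ put $d(x,y)=1+2^{-j}$, where
  $j$ is the first coordinate at which $x$ and $y$ differ. This
  ultrametric space is spherically complete, but $\F(M)$ is not
  $1$-complemented in its bidual.
\end{exmp}

\begin{proof}
  An \emph{$n$-cylinder} is a set obtained by prescribing the first
  $n\ge0$ coordinates. Every ball is a singleton or a cylinder, hence
  compact in the product topology. So $M$ is spherically complete.

  Call $A\subset M$ an \emph{$n$-transversal} if it has exactly one
  point in each $n$-cylinder, and put
  $\mu_A=2^{-n}\sum_{a\in A}\delta_a$. Fix an $l$-transversal $A_l$ for
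  each $l$. For $l\ge n$, the vector $\mu_A-\mu_{A_l}$ is an average of
  vectors $\delta_a-\delta_{a'}$ with $a,a'$ in a common $n$-cylinder,
  so its norm is at most $1+2^{-n}$. If $\F(M)$ were $1$-complemented,
  projecting a weak$^*$ cluster point of $(\mu_{A_l})$ would give
  $\mu\in\F(M)$ with
  \[
    \|\mu_A-\mu\|\le1+2^{-n}
    \quad\text{for every $n$ and every $n$-transversal $A$.}
  \]

  Choose a countable set $C\ni0$ with
  $\mu\in\overline{\spn}\,\delta(C)$, and a finite set $C_0\ni0$ such
  that $\mu$ is within $1/4$ of $\spn\delta(C_0)$. For some large $k$,
  there is a union $U$ of exactly half of the $k$-cylinders that misses
  $C_0$. As $\|\one_U\|\le1$, we have
  $\langle\mu,\one_U\rangle\le1/4$. Cylinders are uncountable, so some
  $(k+3)$-transversal $A$ misses $C$. The function
  $f=\one_A+2^{-k}\one_U$ has norm at most $1$, because all non-zero
  distances exceed $1$ and points separated by $U$ are at least
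  $1+2^{-k}$ apart. We arrive at the contradiction
  \[
    1+2^{-k-3}\ge\langle\mu_A-\mu,f\rangle
    \ge1+2^{-k}\bigl(\tfrac12-\tfrac14\bigr). \qedhere
  \]
\end{proof}

\section{Dual free spaces over spherically complete spaces}
\label{sec:dual}

We first reduce the Main theorem to two propositions, which the rest of
the section proves.

\begin{proof}[Proof of the Main theorem]
  For any Banach space $X$, restriction to $X$ is a contractive
  projection of $X^{***}$ onto $X^*$. This gives
  \ref{main:i}$\Rightarrow$\ref{main:ii}, while
  \ref{main:ii}$\Rightarrow$\ref{main:iii} is
  Proposition~\ref{prop:necessity}.

  Assume \ref{main:iii}. If $M$ is finite, \ref{main:i} is trivial.
  Otherwise, let $E\subset\Lip_0(M)$ be the subspace from
  Definition~\ref{defn:E}. The restriction map
  \[
    R\colon\F(M)\to E^*,\qquad R\mu=\mu|_E,
  \]
  is isometric by Proposition~\ref{prop:norming} and onto by
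  Proposition~\ref{prop:onto}. Thus the norm closure of $E$ is a
  predual of $\F(M)$.
\end{proof}

From here on, $M$ is an infinite separable ultrametric space. Fix a
dense sequence $(s_n)_{n\ge0}$ of distinct points with $s_0=0$. Put
$D_0=M$ and, for $n\in\N$,
\[
  \rho_n=\min_{l<n}d(s_l,s_n),\qquad
  D_n=B(s_n,\rho_n),\qquad
  h_n=\rho_n\one_{D_n}.
\]
Each $h_n$ is $1$-Lipschitz. For $l<n$ we have
$s_l\in D_l\setminus D_n$. Since balls that meet are comparable, it
follows that
\begin{equation}\label{eq:nested}
  l\le n\ \text{ and }\ D_l\cap D_n\ne\emptyset
  \quad\Longrightarrow\quad D_n\subset D_l .
\end{equation}

\begin{defn}\label{defn:E}
  Let $\tau$ be the coarsest topology on $M$ that makes every $h_n$
  continuous. Let $E$ be the vector space of functions on $M$ that
  vanish at $0$ and have the form $g=G(h_1,\dotsc,h_N)$ for some
  $N\in\N$ and some $G\colon\R^N\to\R$.
\end{defn}

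\noindent
Each $h_n$ takes two values, so such a $g$ is bounded and
$\tau$-continuous. Moreover,
\begin{equation}\label{eq:flat}
  d(x,y)<\min\{\rho_1,\dotsc,\rho_N\}
  \quad\Longrightarrow\quad g(x)=g(y).
\end{equation}
In particular, $E\subset\Lip_0(M)$. Our first lemma says that the
functions $h_n$ recover the metric.

\begin{lem}\label{lem:metric}
  For all $x,y\in M$, we have
  $d(x,y)=\max_{n\in\N}|h_n(x)-h_n(y)|$.
\end{lem}

\begin{proof}
  We only have to find, for $r=d(x,y)>0$, an $n$ with
  $|h_n(x)-h_n(y)|=r$. Let $s_l$ and $s_n$ be the first terms of the
  dense sequence in the disjoint balls $B(x,r)$ and $B(y,r)$,
  respectively. By symmetry, assume $l<n$. No term before $s_n$ lies in
  $B(y,r)=B(s_n,r)$, so $r\le\rho_n\le d(s_l,s_n)\le r$. Hence
  $h_n=r\one_{B(y,r)}$.
\end{proof}

\begin{prop}\label{prop:norming}
  The map $R$ is an isometry.
\end{prop}

\begin{proof}
  Since $\|R\|\le1$, it suffices by density to prove
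  $\|R\mu\|\ge\|\mu\|$ for $\mu\in\spn\delta(A)$, where $A\ni0$ is
  finite. Take $f\in\Lip_0(M)$ with $\|f\|\le1$ and
  $\langle\mu,f\rangle=\|\mu\|$. By Lemma~\ref{lem:metric}, the
  pseudometric
  \[
    d_N(x,y)=\max_{1\le n\le N}|h_n(x)-h_n(y)|\le d(x,y)
  \]
  agrees with $d$ on $A$ for some $N$. McShane's formula
  \[
    g(x)=\min_{a\in A}\bigl(f(a)+d_N(x,a)\bigr)
  \]
  then defines a $1$-Lipschitz function that equals $f$ on $A$ and
  depends only on $h_1,\dotsc,h_N$. So $g\in E$ and
  $\|R\mu\|\ge\langle\mu,g\rangle=\|\mu\|$.
\end{proof}

Spherical completeness enters only through the next lemma.

\begin{lem}\label{lem:compact}
  If $M$ is spherically complete, then $(M,\tau)$ is compact and
  metrisable.
\end{lem}

\begin{proof}
  The countably many functions $h_n$ separate points by
  Lemma~\ref{lem:metric}, so $\tau$ is metrisable. Let $(x_k)$ be a
  sequence in $M$. Passing to a diagonal subsequence, we may assume
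  that $(h_n(x_k))_k$ is eventually constant for each $n$. Put
  \[
    J=\{n\ge0: x_k\in D_n\text{ for all large }k\},
  \]
  and note that $0\in J$. Any two of the sets $D_n$, $n\in J$, meet, so
  they decrease by \eqref{eq:nested}. We choose
  $x\in\bigcap_{n\in J}D_n$ as follows. If $J$ is infinite, spherical
  completeness provides such a point. If $J$ is finite, we take
  $x=s_{\max J}$.

  Suppose that $x\in D_l$. Then there is $n\in J$ with $n\ge l$. This
  is clear for infinite $J$, and for finite $J$ it holds because
  $s_{\max J}\notin D_l$ when $l>\max J$. Now $x\in D_l\cap D_n$, so
  $D_n\subset D_l$ by \eqref{eq:nested}, and therefore $l\in J$.

  Thus $x\in D_l$ if and only if $l\in J$. This means that
  $h_l(x_k)\to h_l(x)$ for every $l\in\N$, that is, $x_k\to x$ in
  $\tau$.
\end{proof}

\begin{prop}\label{prop:onto}
  If $M$ is spherically complete, then $R$ is onto.
\end{prop}

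\begin{proof}
  Consider the subspace
  \[
    \Omega=\{(x,y,t): d(x,y)\le t\}
    \quad\text{of}\quad(M,\tau)\times(M,\tau)\times[0,\infty].
  \]
  By Lemma~\ref{lem:metric}, $d$ is lower semicontinuous on
  $(M,\tau)^2$. So $\Omega$ is closed, and by Lemma~\ref{lem:compact}
  it is compact and metrisable. Define a map $\gamma$ from $\Omega$
  into the unit ball of $\F(M)$ by
  \[
    \gamma(x,y,t)=
    \begin{cases}
      (\delta_x-\delta_y)/t, & \text{if $0<t<\infty$;}\\
      0, & \text{otherwise.}
    \end{cases}
  \]
  Closed balls are $\tau$-closed, again by lower semicontinuity, and by
  separability every $d$-open set is a countable union of closed balls.
  Hence $\delta$ is a Borel map from $(M,\tau)$ into the separable
  Banach space $\F(M)$, and so $\gamma$ is Borel too.

  For $g\in E$, put $\hat g(\omega)=\langle\gamma(\omega),g\rangle$,
  $\omega\in\Omega$. This function is continuous where $0<t<\infty$
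  because $g$ is $\tau$-continuous, where $t=\infty$ because $g$ is
  bounded, and where $t=0$ because it vanishes for small $t$ by
  \eqref{eq:flat}. Taking $t=d(x,y)$ shows that
  $\|\hat g\|_\infty=\|g\|$. So $g\mapsto\hat g$ is a linear isometry
  of $E$ into $C(\Omega)$.

  Let $\varphi\in E^*$. The Hahn--Banach and Riesz theorems give a
  finite signed Borel measure $\nu$ on $\Omega$ with
  $\varphi(g)=\int\hat g\,d\nu$ for all $g\in E$. The Bochner integral
  $\mu=\int\gamma\,d\nu\in\F(M)$ then satisfies
  \[
    \langle\mu,g\rangle=\int_\Omega\hat g\,d\nu=\varphi(g)
    \qquad\text{for all $g\in E$,}
  \]
  that is, $R\mu=\varphi$.
\end{proof}

The Main theorem is now proved. We close by comparing $\overline E$
with the predual $Y$ of \cite{ALO}. Let $\pi_N(x)$ be the first of the
points $s_0,\dotsc,s_N$ that is nearest to $x$; these maps are the
retractions of \cite{CD}. The space $Y$ consists of those
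$f\in\Lip_0(M)$ that, for every $\varepsilon>0$, are
$\varepsilon$-Lipschitz on all fibres of some $\pi_N$. Now $x\in D_n$
exactly when $d(x,s_n)<d(x,s_l)$ for all $l<n$. Hence $\pi_N(x)=s_n$
for the largest $n\le N$ with $x\in D_n$. By \eqref{eq:nested}, the
functions $h_1,\dotsc,h_N$ are constant on the fibres of $\pi_N$, so
$\overline E\subset Y$. Both spaces are preduals of $\F(M)$ under the
same pairing, and the Hahn--Banach theorem gives $\overline E=Y$.

\end{document}
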